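\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Soliton metrics in width two]{A Linear Criterion for Soliton Metrics on Nilpotent Lie Algebras of Width Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nilpotent Lie algebras with a nice decomposition into subspaces of dimension at most two. We prove that such an algebra admits a soliton metric if and only if Payne's equation $Uv=[1]$ has a solution in an explicit polyhedral cone. When the subspaces are lines, the cone is the positive orthant, and we recover Nikolayevsky's criterion for nice bases. For rational structure constants, we use the criterion to decide existence in randomized polynomial time. We also construct examples showing that this decision problem is equivalent to polynomial identity testing.
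\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
An inner product on a real nilpotent Lie algebra $\n$ is a \emph{nilsoliton metric} if its Ricci endomorphism lies in $\R\Id+\Der(\n)$. J.\ Lauret proved that such a metric is unique up to automorphism and scaling, and related these metrics to Einstein solvmanifolds (\cite{La}). Not every nilpotent Lie algebra has one. The basic problem is to tell from the Lie bracket which ones do.

T.\ Payne brought linear algebra to this problem. She attached a Gram matrix $U$ to the nonzero structure constants in an orthonormal basis of Ricci eigenvectors. She then showed that the metric is nilsoliton exactly when the vector $v$ of squared structure constants satisfies $Uv=[1]$ up to scale (Theorem 1 of \cite{Pa}). Here $[1]=(1,\dots,1)^T$.

Payne's theorem tests a given metric. Y.\ Nikolayevsky strengthened it to a test on the Lie algebra: if $\n$ has a \emph{nice basis}, then it admits a nilsoliton metric if and only if $Uv=[1]$ has a positive solution (Theorem 3 of \cite{N2}). His criterion has been carried over to other representations (\cite{FC}), to indefinite metrics (\cite{CR}) and to generalized solitons (\cite{CCZ}). In each case a niceness hypothesis reduces the problem to diagonal metrics.

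Nice bases need not exist (\cite{LW}, \cite{DG}). A positive grading with one-dimensional summands always supplies one, but a single two-dimensional summand can destroy this property. Without a nice basis, the linear system still gives a necessary condition (Lemma 1 of \cite{N1}). The general necessary and sufficient conditions, however, are nonlinear. One is that a certain orbit be closed (Theorem 2 of \cite{N2}). Another is M.\ Jablonski's procedure (\cite{Ja}), whose last step ranges over all diagonalizable elements of a Lie algebra of matrices.

In this paper we give a linear criterion that is necessary and sufficient when any number of the summands are two-dimensional. The equation $Uv=[1]$ stays, and positivity is replaced by a balancing condition at finitely many lines computed from the bracket.

\subsection{Summary of Results}
Let $\n$ be a nonabelian nilpotent Lie algebra with bracket $\mu$ over a subfield $K$ of $\R$. Subspaces and factorizations are taken over $K$, and a metric on $\n$ means a metric on $\n\otimes_K\R$. The reader may take $K=\R$ except in the algorithmic statements, where $K=\Q$.

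We call $\n=V_1\oplus\dots\oplus V_r$ a \emph{nice decomposition}, with nonzero \emph{blocks} $V_i$, if
\begin{enumerate}
\item[(N1)] each nonzero $[V_i,V_j]$ lies in a block $V_k$ with $k\ne i,j$, and
\item[(N2)] for each $i$ and $k$ there is at most one $j$ with $0\neq[V_i,V_j]\subset V_k$.
\end{enumerate}
Its \emph{width} is $\max\dim V_i$. A nice basis amounts to a nice decomposition of width one. Every grading by positive numbers is a nice decomposition.

An endomorphism is \emph{split} if it preserves the blocks and is diagonalizable with rational eigenvalues. The decomposition is \emph{reduced} if every split derivation is scalar on each block. Dividing the blocks into the eigenspaces of a split derivation preserves (N1) and (N2), so every nice decomposition has a reduced refinement.

Let $\Lambda$ be the set of triples $e=(i,j,k)$ with $i\le j$ and $0\ne[V_i,V_j]\subset V_k$. Let $Y$ be the matrix with rows $Y_e=(\varepsilon_i+\varepsilon_j-\varepsilon_k)^T$, where $\{\varepsilon_i\}$ is the standard basis of $\R^r$. The \emph{Gram matrix} is
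\[ U=Y\Delta^{-1}Y^T,\qquad \Delta=\diag(\dim V_1,\dots,\dim V_r). \]

Now assume that the width is at most two. We call the two-dimensional blocks \emph{planes}, and let $q$ be their number. From here on, a \emph{line} is a one-dimensional subspace of a plane. For $e=(i,j,k)$ in $\Lambda$, put
\[ \mu_e(X,X',Z)=\det([X,X'],Z),\qquad X\in V_i,\ X'\in V_j,\ Z\in V_k, \]
with the following conventions. If $\dim V_k=1$, we omit $Z$ and take the coordinate of $[X,X']$. An argument in a one-dimensional block is fixed to be a basis vector. If $i=j$, then $X,X'$ are fixed to be a basis of $V_i$. Thus $\mu_e$ is a nonzero multilinear form on at most three distinct planes, defined up to scale.

The irreducible nonconstant factors of the forms $\mu_e$ are called \emph{factors}. Each is linear, bilinear or trilinear. We write $g\mid e$ if $g$ is a factor of $\mu_e$, and we regard factors from different triples as distinct. If $S$ is a set of lines in distinct planes of a form $g$, then $g|_S$ is the form obtained by inserting vectors that span those lines. The \emph{root} of a nonzero linear form is its kernel.

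A line $x$ is \emph{singular} for a trilinear factor $g$ if the bilinear form $g|_x$ is degenerate. We will see that $g$ has at most two singular lines in each plane.

A bilinear factor $g$ is nondegenerate. It therefore \emph{carries} each line $x$ in one of its planes to the root of $g|_x$ in the other. Let $\Gamma$ be the graph whose vertices are the planes and whose edges are the bilinear factors. In each component choose a base plane and a spanning tree. Each remaining edge, together with the tree paths to its ends, gives a closed walk $\gamma$ at the base plane. Carrying lines around $\gamma$ is a projective transformation, which we call a \emph{holonomy}.

The \emph{seeds} are the roots of the linear factors, the singular lines, and the fixed lines of the holonomies other than the identity. Let $\cM_0$ be the set of seeds. Obtain $\cM_{k+1}$ from $\cM_k$ by adjoining the roots of all nonzero linear forms $g|_S$, where $g$ is a factor and $S\subset\cM_k$. The lines in the finite set $\cM_q$ are \emph{marked}.

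Take a variable $c_g$ for each factor and a variable $\beta_x$ for each marked line. The \emph{relations} are the following linear forms in these variables.
\begin{enumerate}
\item[(R1)] $\beta_x+\beta_y$, for distinct marked lines $x,y$ in the same plane.
\item[(R2)] $c_g+\sum_{x\in S}\beta_x-\sum_{z\in R}\beta_z$, where $g$ is a factor, $g|_S\ne0$, $R$ is the set of roots of the linear factors of $g|_S$, and all lines in $S\cup R$ are marked. Either set may be empty, but we exclude $S=\emptyset$ when $g$ is trilinear and has a singular line.
\item[(R3)] $\sum_{g\in\gamma}c_g-\beta_x-\beta_y$, where the holonomy of $\gamma$ has exactly the fixed lines $x$ and $y$. We allow $x=y$, and we count edges of $\gamma$ with multiplicity.
\end{enumerate}
A vector $v\in\R^\Lambda$ is \emph{balanced} if its entries are positive and there are positive numbers $w_\rho$, one for each relation $\rho$, such that
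\begin{equation}\label{balanced}
\sum_{e\in\Lambda}v_e\sum_{g\mid e}c_g=\sum_\rho w_\rho\,\rho .
\end{equation}

\begin{theorem}\label{main}
Let $\n$ be a nonabelian nilpotent Lie algebra with a reduced nice decomposition of width at most two. Then $\n$ admits a nilsoliton metric if and only if $Uv=[1]$ has a balanced solution.
\end{theorem}

So existence is again equivalent to the positive solvability of one finite linear system, now in the unknowns $v_e$ and $w_\rho$. In width one there are no factors and no relations, and Theorem \ref{main} is Nikolayevsky's criterion. The theorem also settles existence for every Lie algebra with a positive grading whose summands have dimension at most two.

There can be very many marked lines, but it is not necessary to list them. An \emph{arithmetic circuit} is a sequence of nodes, each of which is an input (a variable, $0$ or $\pm1$) or a gate (the sum or product of two earlier nodes). The problem EquSLP asks whether a circuit without variables outputs zero. It is polynomial-time equivalent to testing whether a circuit computes the zero polynomial, and it can be solved in randomized polynomial time (see Section 2 of \cite{ABKM}).

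\begin{theorem}\label{algorithm}
Let $\n$ be given by rational structure constants in a basis adapted to a reduced nice decomposition of width at most two. The existence of a nilsoliton metric on $\n$ can be decided in polynomial time with an oracle for {\rm EquSLP}. In particular, it can be decided in randomized polynomial time.
\end{theorem}

For comparison, the running times of the general algorithms for orbit problems in \cite{BFG} depend on parameters that can be exponentially bad for tensors (\cite{FR}).

In width one, existence depends only on $\Lambda$. Our last theorem shows how far this is from true in width two.

\begin{theorem}\label{universal}
Let $p\in\Z[u_1,\dots,u_l]$ be computed by a circuit with $N$ nodes. One can construct in polynomial time a family $\n_u$, $u\in K^l$, of two-step nilpotent Lie algebras of dimension $O(N)$ such that
\begin{enumerate}
\item each structure constant is $0$, $\pm1$ or $\pm u_i$,
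\item the $\n_u$ have a common reduced nice decomposition of width two, with the same $\Lambda$ and $U$, and
\item $\n_u$ admits a nilsoliton metric if and only if $p(u)\neq0$.
\end{enumerate}
\end{theorem}

Taking $l=0$, we see that the oracle in Theorem \ref{algorithm} is exactly what the problem requires.

\begin{corollary}
The decision problem of Theorem \ref{algorithm} is equivalent to polynomial identity testing under polynomial-time Turing reductions.
\end{corollary}

In Section \ref{obstructions} we restate existence in terms of filtrations. That section is an adaptation of the Hilbert--Mumford method of \cite{N2} and \cite{Ja}. The weighted matrix $U$ also appears in \cite{N2}, in the proof of Theorem 1(c). In Section \ref{flags} we show that filtrations make the relations nonnegative. The key step is the converse, in Section \ref{propagation}. Theorems \ref{main} and \ref{algorithm} are proved in Section \ref{proofs}, and Section \ref{examples} contains examples and the proof of Theorem \ref{universal}.

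Three further ideas come from earlier work. Cones of weights for which a point is semistable are studied in \cite{DH}. The procedure in Section \ref{propagation} is modeled on Knuth's extension of Dijkstra's algorithm (\cite{Kn}). Our treatment of bilinear factors parallels the relaxations of permutation constraints in \cite{IWY}.

The proofs rely on the fact that a filtration of a plane involves only one line. We do not obtain a criterion in width three or more.

\section{Preliminaries}

\subsection{Ricci curvature and closed orbits}
The group $GL(\n)$ acts on brackets by $(h\cdot\nu)(X,X')=h\nu(h^{-1}X,h^{-1}X')$. We write $A\cdot\nu$ for the derived action, so $\Der(\nu)=\{A \mid A\cdot\nu=0\}$. For a nilpotent Lie bracket $\nu$ on an inner product space,
\begin{equation}\label{ricci}
\tr(\Ric_\nu A)=\tfrac14\langle A\cdot\nu,\nu\rangle
\end{equation}
for every endomorphism $A$ (Section 2 of \cite{N2}). A real diagonalizable derivation $\phi$ is \emph{pre-Einstein} if $\tr(\phi D)=\tr D$ for all derivations $D$.

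\begin{theorem}[Theorem 2 of \cite{N2}]\label{nik}
Let $\phi$ be a pre-Einstein derivation of a real nilpotent Lie algebra with bracket $\mu$. Let $G_\phi$ be the connected group with Lie algebra $\{A\mid [A,\phi]=0,\ \tr A=\tr(A\phi)=0\}$. A nilsoliton metric exists if and only if $G_\phi\cdot\mu$ is closed.
\end{theorem}

\begin{theorem}[Section 4 of \cite{Ke}; Proposition 2.3 of \cite{BH}]\label{kempf}
Let $H$ be a connected reductive group acting linearly, with group and action defined over $K$, and let $\mu$ be a $K$-rational vector. If $H(\mathbb C)\cdot\mu$ is not closed, there is a one-parameter subgroup $\lambda$ of $H$, defined over $K$, such that $\lim_{z\to0}\lambda(z)\cdot\mu$ exists and lies outside this orbit. If $H(\mathbb C)\cdot\mu$ is closed, then so is $H(\R)\cdot\mu$.
\end{theorem}

\subsection{Linear inequalities}\label{linear}
We use two results on linear inequalities. The first is Stiemke's theorem (Section 7.8 of \cite{Sc}). It says that finitely many rational linear forms have a vanishing linear combination with all coefficients positive if and only if they all vanish at each rational point where they are all nonnegative.

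The second is the ellipsoid method (Theorem 6.4.1 of \cite{GLS}). Let $\Pi\subset\R^d$ be defined by rational inequalities, each of bit length at most $B$. A \emph{separation oracle} takes a rational point, and either confirms that it is in $\Pi$ or returns an inequality that holds on $\Pi$ and fails at the point. Given such an oracle, one can find a point of $\Pi$ or conclude that $\Pi=\emptyset$ in oracle time polynomial in $d$ and $B$.

\section{Obstructions to the nilsoliton condition}\label{obstructions}

Fix a reduced nice decomposition. We identify $s\in\R^r$ with the endomorphism that is $s_i\Id$ on $V_i$. The derivations of this form make up $\ft=\ker Y$. Let $\phi$ be the orthogonal projection of $\Id$ to $\ft$ for the inner product $\tr(ss')=s^T\Delta s'$. Put
\[ \psi=\Id-\phi,\qquad \Psi(A)=\tr(\psi A). \]
Both $\phi$ and $\psi$ are rational. Since $\n$ is nonabelian, $\Psi(\Id)=\tr\psi^2>0$. As $Y[1]=[1]$, the vector $\psi$ is the only element of $\ft^\perp$ with $Y\psi=[1]$. Every vector $\Delta^{-1}Y^Tv$ lies in $\ft^\perp$, so
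\begin{equation}\label{gram}
Uv=[1]\quad\Longleftrightarrow\quad \sum_{e}v_eY_es=\Psi(s)\ \text{ for all } s.
\end{equation}

Let $\fl$ be the space of block diagonal endomorphisms, and $\fl'$ the space of endomorphisms with zero diagonal blocks. A skew bilinear map has a component $V_i\times V_j\to V_k$ for each $(\{i,j\},k)$. Let $W$ be the space of maps whose components vanish outside $\Lambda$, and $W'$ the space of maps whose components vanish on $\Lambda$.

A map $V_a\to V_b$ with $a\ne b$ acts by changing exactly one of the three indices of a component. By (N1) and (N2), no two elements of $\Lambda$ differ in this way. Hence
\begin{equation}\label{splitting}
\fl\cdot W\subset W,\qquad \fl'\cdot W\subset W'.
\end{equation}
For $\nu\in W$, it follows that $\Der(\nu)=\fd(\nu)\oplus\fd'(\nu)$, where $\fd(\nu)=\Der(\nu)\cap\fl$ and $\fd'(\nu)=\Der(\nu)\cap\fl'$. For nice bases this observation is in \cite{DL}.

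\begin{lemma}\label{pre}
The derivation $\phi$ is pre-Einstein.
\end{lemma}

\begin{proof}
We must show that $\Psi$ vanishes on $\Der(\mu)$. It vanishes on $\fl'$, so it is enough to consider $D\in\fd(\mu)$ defined over $K$.

Let $\sigma:K\to\Q$ be $\Q$-linear. Composing with the normalized field trace extends $\sigma$ to a Galois invariant $\Q$-linear map on $\overline K$. Let $D_\sigma$ act by $\sigma(a)$ on the generalized eigenspace of $D$ for the eigenvalue $a\in\overline K$. These spaces form a grading, so $D_\sigma$ is a derivation. It commutes with the Galois group, so it is defined over $K$, and it is split.

The decomposition is reduced, so $D_\sigma\in\ft$. Therefore $\sigma(\Psi(D))=\Psi(D_\sigma)=0$. Since $\sigma$ was arbitrary, $\Psi(D)=0$.
\end{proof}

Let $A$ be split. For $X\ne0$, let $\deg X$ be the largest eigenvalue of $A$ that occurs in the expansion of $X$ into eigenvectors. We call $A$ a \emph{subderivation} if
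\begin{equation}\label{degree}
\deg[X,X']\le\deg X+\deg X'\qquad\text{whenever }[X,X']\ne0 .
\end{equation}
It is enough to check this for $X$ and $X'$ lying in blocks. Writing $\mu$ in a basis of eigenvectors shows that \eqref{degree} holds if and only if $e^{\tau A}\cdot\mu$ has a limit as $\tau\to+\infty$. It also shows that $A$ is a derivation if and only if both $A$ and $-A$ are subderivations. An \emph{obstruction} is a subderivation $A\notin\ft$ with $\Psi(A)\le0$.

\begin{theorem}\label{obstruction}
The algebra $\n$ admits a nilsoliton metric if and only if there is no obstruction.
\end{theorem}

\begin{proof}
Suppose there is no obstruction. Choose an integer $d>0$ with $d\psi$ integral. Let $H$ be the identity component of the kernel of the character $\prod\det(h_i)^{d\psi_i}$ of $\prod GL(V_i)$. A one-parameter subgroup as in Theorem \ref{kempf} has the form $\lambda(e^{-\tau})=e^{\tau A}$, where $A$ is an obstruction. Hence $H(\R)\cdot\mu$ is closed.

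Take an inner product for which the blocks are orthogonal, and let $\nu\in W$ have least norm in this orbit. By \eqref{ricci} and \eqref{splitting}, $\Ric_\nu\in\fl$. By minimality, $\tr(\Ric_\nu A)=0$ for all $A\in\fl$ with $\Psi(A)=0$. So $\Ric_\nu$ is a multiple of $\psi=\Id-\phi$. As $\phi$ is a derivation of $\nu$, we have a nilsoliton metric.

Conversely, suppose there is a nilsoliton metric, and let $A$ be a subderivation with $\Psi(A)\le0$. We can choose rational numbers $a\ge0$ and $b$ so that the subderivation $A'=A+a\Id+b\phi$ satisfies $\Psi(A')=\tr A'=0$. Indeed, $\Psi(\phi)=0$, so the first equation determines $a$. If $\phi=0$ the two equations agree, and otherwise $\tr\phi=\tr\phi^2>0$.

Then $A'$ is in the Lie algebra of $G_\phi$. By Lemma \ref{pre} and Theorem \ref{nik}, the limit $\mu'=\lim e^{\tau A'}\cdot\mu\in W$ is isomorphic to $\mu$ over $\R$. The dimensions of $\fd$ and $\fd'$ are constant along the curve $e^{\tau A'}\cdot\mu$, and neither can drop in the limit. Their sum does not change, so $\dim\fd(\mu')=\dim\fd(\mu)$.

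Grade $\fl$ and $W$ by the eigenvalues of the action of $A'$. Then $\mu$ is the sum of $\mu'$, which has weight zero, and terms of negative weight. So the top component of any element of $\fd(\mu)$ lies in $\fd(\mu')$. The top components span the associated graded space of $\fd(\mu)$, which has the same dimension and is therefore all of $\fd(\mu')$.

Since $A'\in\fd(\mu')$ has weight zero, there is $D\in\fd(\mu)$ such that $D-A'$ is a sum of terms of negative weight. On each block, $D-A'$ strictly lowers the eigenvalues of $A'$. Thus $D$ is diagonalizable on each block, with the same eigenvalues as $A'$. The decomposition is reduced, so $D$ is scalar on blocks and $A'=D\in\ft$. Now $A+a\Id\in\ft$, and \eqref{degree} for $A$ forces $a=0$. Hence $A\in\ft$.
\end{proof}

\section{Properties of the factors and the relations}\label{flags}

From now on the width is at most two.

\subsection{Trilinear factors}
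The normal forms in the next lemma are classical (see \cite{DVC} for the complex case).

\begin{lemma}\label{normal}
A trilinear factor $g$ with a singular line has one of the following forms, in suitable coordinates $\xi_a,\eta_a$ on its planes:
\[ \mathrm{(I)}\ \ \xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3,\qquad
\mathrm{(II)}\ \ \xi_1\eta_2\eta_3+\eta_1\xi_2\eta_3+\eta_1\eta_2\xi_3 .\]
The singular lines are the six coordinate lines in type {\rm I}, and the three lines $\eta_a=0$ in type {\rm II}. For singular $x$, the form $g|_x$ is a product of two linear forms with singular roots $y,z$. The resulting relations $\rho_x=c_g+\beta_x-\beta_y-\beta_z$ satisfy
\begin{equation}\label{average}
\sum_{x\ \mathrm{singular}}\rho_x=\sum_{x\ \mathrm{singular}}(c_g-\beta_x).
\end{equation}
\end{lemma}

\begin{proof}
As $g$ is irreducible, no $g|_x$ is zero. A singular line therefore gives coordinates in which
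\[ g=\xi_1\eta_2\eta_3+\eta_1(a\xi_2\xi_3+b\xi_2\eta_3+b'\eta_2\xi_3+d\eta_2\eta_3). \]
If $a\ne0$, we remove $b$ and $b'$ by adding multiples of $\eta_2,\eta_3$ to $\xi_2,\xi_3$. We then remove $d$ by adding a multiple of $\eta_1$ to $\xi_1$. After rescaling and renaming, this is type I. If $a=0$, we remove $d$ in the same way. Irreducibility gives $bb'\ne0$, and we obtain type II.

The singular lines and the forms $g|_x$ are read from the normal forms. Each singular line occurs in $\sum\rho_x$ once with a plus sign and twice with a minus sign, which gives \eqref{average}.
\end{proof}

\subsection{Flags}
A \emph{flag} $F=(t_i,x_i)$ assigns to each plane $V_i$ a rational number $t_i\ge0$ and a line $x_i$. The line is immaterial when $t_i=0$, and we write $F=0$ if all $t_i$ vanish. For a line $y\subset V_i$, put $b_F(y)=-t_i$ if $y=x_i$, and $b_F(y)=t_i$ otherwise. For a nonzero multilinear form $g$ on distinct planes, put
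\[ f_g(F)=\max\Big\{-\sum_a b_F(y_a)\ \Big|\ g(y_1,y_2,\dots)\ne0\Big\}, \]
where the $y_a$ are lines in the planes of $g$. For constant $g$ this is zero. Directly from the definition,
\begin{equation}\label{rules}
f_{gh}=f_g+f_h,\qquad f_{g|_S}(F)\le f_g(F)+\sum_{x\in S}b_F(x),
\end{equation}
provided that $g$ and $h$ have no plane in common and $g|_S\neq0$.

A split endomorphism $A$ has \emph{data} $(s,F)$, defined as follows. Its mean eigenvalue on $V_i$ is $s_i$. On a plane its eigenvalues are $s_i\pm t_i$, and $x_i$ is an eigenline for $s_i-t_i$. All pairs $(s,F)$ with $s$ rational occur, and $\Psi(A)=\Psi(s)$.

\begin{lemma}\label{data}
A split endomorphism with data $(s,F)$ is a subderivation if and only if
\begin{equation}\label{sub}
\sum_{g\mid e}f_g(F)\le Y_es\qquad\text{for all }e\in\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
A vector spanning the line $y\subset V_i$ has degree $s_i+b_F(y)$. Also, $b_F(y)$ is the maximum of $-b_F(z)$ over the lines $z\ne y$ of $V_i$. Apply this to the line spanned by $[X,X']$, if it lies in a plane. We find that \eqref{degree} on $V_i\times V_j$ says $f_{\mu_e}(F)\le s_i+s_j-s_k$. When $i=j$, we use here that the least value of $\deg X+\deg X'$ over bases of $V_i$ is $2s_i$. The lemma follows from \eqref{rules}.
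\end{proof}

Call flags $(t_i,x_i)$ and $(t_i',x_i')$ \emph{opposite} if $t_i=t_i'$ for all $i$, and $x_i\ne x_i'$ whenever $t_i>0$.

\begin{corollary}\label{opposite}
Let $F$ and $F'$ be opposite and let $s$ be rational. If $(s,F)$ and $(-s,F')$ both satisfy \eqref{sub}, then $F=0$ and $s\in\ft$.
\end{corollary}

\begin{proof}
Let $D$ have data $(s,F)$ and second eigenlines $x_i'$. Then $-D$ has data $(-s,F')$. So $D$ is a split derivation, and it lies in $\ft$.
\end{proof}

\begin{lemma}\label{values}
Let $F$ be a flag.
\begin{enumerate}
\item Choose two distinct lines in each plane, one of which is $x_i$ if $t_i>0$. The maximum defining $f_g(F)$ is attained on chosen lines.
\item If $g$ is linear with root $z$, then $f_g(F)=b_F(z)$.
\item If $g$ is a nondegenerate form on $V_i\times V_j$, then $f_g(F)$ is $|t_i-t_j|$ if $g(x_i,x_j)=0$, and $t_i+t_j$ otherwise.
\item If $g$ is a trilinear factor with no singular line, then $f_g(F)\ge t_i$ for each of its planes $V_i$.
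\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand each argument $y_a$ along the chosen lines. Some term of $g(y_1,y_2,\dots)$ is nonzero, and every line $y$ that occurs in the expansion of $y_a$ has $b_F(y)\le b_F(y_a)$. Parts (2) and (3) are immediate from the definition. For (4), the form $g|_{x_i}$ is nondegenerate, so (3) and \eqref{rules} give $0\le f_g(F)-t_i$.
\end{proof}

\begin{lemma}\label{valid}
For every flag $F$, all relations are nonnegative at the point $c_g=f_g(F)$, $\beta_x=b_F(x)$.
\end{lemma}

\begin{proof}
This is clear for (R1). In (R2), any nonlinear irreducible factor of $g|_S$ is covered by Lemma \ref{values}(3) or (4). Thus $f_{g|_S}(F)\ge\sum_{z\in R}b_F(z)$, and we apply \eqref{rules}.

For (R3), let $V_i$ be the base plane. If the holonomy fixes $x_i$, then $x_i$ is one of $x,y$, and $\beta_x+\beta_y\le0\le\sum_{g\in\gamma}c_g$. Suppose it does not. When $g$ carries $z$ to $z'$, \eqref{rules} gives $b_F(z')\le c_g+b_F(z)$. Following $x_i$ around $\gamma$, we get $t_i\le\sum_{g\in\gamma}c_g-t_i$. This suffices, as $\beta_x+\beta_y\le2t_i$.
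\end{proof}

\subsection{The case $c=0$}

\begin{lemma}\label{zero}
Suppose that $c=0$, that $\beta_x\ge0$ for all seeds $x$, and that the relations involving only seeds are nonnegative. Then $\beta_x=0$ for all seeds. If all relations are nonnegative, then $\beta_x=0$ for all marked lines.
\end{lemma}

\begin{proof}
For the first statement, use the relation $c_g-\beta_z$ for the root of a linear factor, \eqref{average} for singular lines, and (R3) for fixed lines.

Now assume that $\beta$ vanishes on $\cM_k$, and let $z\in\cM_{k+1}\setminus\cM_k$ be the root of $g|_S$ with $S\subset\cM_k$. Then (R2) gives $\beta_z\le0$. If $g$ is bilinear and $S=\{x\}$, then $c_g+\beta_z-\beta_x$ is a relation. If $g$ is trilinear, then $c_g+\beta_z$ is a relation, because $z$ is not singular. In both cases $\beta_z\ge0$.
\end{proof}

\begin{lemma}\label{rigid}
Let $F$ be a flag with $f_g(F)\le0$ for all factors $g$. If all relations vanish at the point $c=0$, $\beta=b_F$, then $F=0$.
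\end{lemma}

\begin{proof}
Let $I$ be the set of planes with $t_i>0$. By Lemma \ref{values}(3), $I$ is a union of components of $\Gamma$, and each edge $V_iV_j$ in $I$ carries $x_i$ to $x_j$.

We first show that a factor with a plane in $I$ is bilinear or of type I. For a linear factor, $c_g-\beta_z=0$ gives $t_i=0$. In type II, the three equations $\rho_x=0$ force $\beta$ to vanish on the singular lines, so $t_i=0$ on all three planes. For a trilinear factor with no singular line, we use Lemma \ref{values}(4).

Let $V_i$ be the base plane of a component in $I$. Since (R1) vanishes, at most one marked line in $V_i$ differs from $x_i$. Let $x_i'$ be this line, or any line other than $x_i$ if there is none. Carry $x_i'$ along the spanning tree to get a line $x_j'\ne x_j$ in every plane $V_j$ of the component. The tree carries a seed in $V_j$ to a line in $V_i$ in fewer than $q$ steps, so that line is marked. Hence the seeds in $V_j$ are among $x_j$ and $x_j'$.

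Every holonomy at $V_i$ fixes $x_i$. If it is not the identity, the vanishing of (R3) shows that it has a second fixed line. This line is a seed, so it is $x_i'$. It follows that every edge $V_jV_k$ in $I$ carries $x_j'$ to $x_k'$.

Let $F'=(t_i,x_i')$, a flag opposite to $F$. We claim that $f_g(F')=f_g(F)$ for every factor. Both sides are zero if $g$ is bilinear or has no plane in $I$. If $g$ is of type I, its singular lines in a plane $V_j\in I$ are $x_j$ and $x_j'$. Lemma \ref{values}(1) gives $f_g(F)=|\sum_a b_F(\{\eta_a=0\})|$, and likewise for $F'$. On these lines $b_{F'}=-b_F$, so the claim holds. Now apply Corollary \ref{opposite} with $s=0$.
\end{proof}

\section{Constructing flags from the relations}\label{propagation}

The next theorem is a converse to Lemma \ref{valid}. We state it so that only the variables $c_g$ and the variables of the seeds need to be given.

\begin{theorem}\label{key}
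Assign rational values to $c_g$ for all factors $g$ and to $\beta_x$ for all seeds $x$. At least one of the following holds.
\begin{enumerate}
\item[(a)] The relations involving only seeds are nonnegative, and there is a flag $F$ with $f_g(F)\le c_g$ for all factors and $b_F(x)\le\beta_x$ for all seeds.
\item[(b)] Some sum of at most $2^{q+2}$ relations, repetitions allowed, involves only the assigned variables and is negative.
\end{enumerate}
\end{theorem}

\begin{proof}
We build a set $\cP$ of lines with values $\beta_x$, starting from the seeds. A line $x\in\cP$ is \emph{active} if $\beta_x<0$. A \emph{test} is a relation whose lines are all in $\cP$ and in which only seeds have negative coefficients. A \emph{rule} is a pair $(g,S)$ such that $g$ is a factor, $S$ consists of active lines, and $g|_S$ is a nonzero linear form. Its \emph{root} is the root of $g|_S$, and its \emph{value} is $c_g+\sum_{x\in S}\beta_x$. Repeat the following two steps.
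\begin{enumerate}
\item[1.] If some test is negative, stop.
\item[2.] Consider the rules with negative value whose root is not in $\cP$. If there are none, stop. Otherwise take one of least value, add its root $z$ to $\cP$, and let $\beta_z$ be its value.
\end{enumerate}

When Step 1 is passed, (R1) shows that each plane has at most one active line. Every added line is active, and no line is added unless some seed is active. So at most $q$ lines are added. The $k$th lies in $\cM_k$, so all lines in $\cP$ are marked.

\emph{Stopping at Step 1.} An added line $z$ comes with a relation $c_g+\sum_{x\in S}\beta_x-\beta_z$ of value zero, where $S$ has at most two lines, all of which entered $\cP$ earlier. By induction, a term $+\beta_z$ for the $k$th added line can be eliminated in favor of the assigned variables by adding at most $2^k-1$ such relations. The negative test has at most three terms of this kind, so (b) holds.

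\emph{Stopping at Step 2.} We will show that (a) holds. First we note that whenever Step 1 has been passed, a rule $(g,S)$ whose root is not a seed satisfies
\begin{equation}\label{monotone}
c_g+\sum_{y\in S}\beta_y\ \ge\ \beta_x\qquad\text{for all }x\in S.
\end{equation}
If $g$ is bilinear, this is because $c_g$ is a test. If $g$ is trilinear and $S=\{x,y\}$, then $y$ is not singular, since otherwise the root would be singular by Lemma \ref{normal}. So $c_g+\beta_y$ is a test, and \eqref{monotone} follows.

Consequently, lines are added in order of nondecreasing value. Indeed, a rule chosen at Step 2 was either available in the previous round, or it uses the line added in that round, in which case \eqref{monotone} applies.

Next we claim that, at the end,
\begin{equation}\label{closed}
\text{a rule with value $\omega<0$ has its root $z$ in $\cP$, and $\beta_z\le\omega$.}
\end{equation}
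If $z$ is a seed, the inequality is a test. Otherwise $z$ was added, because the procedure has stopped. If all lines of $S$ were present when $z$ was added, then $\beta_z\le\omega$ by the choice in Step 2. If some $x\in S$ was added later, then $\beta_z\le\beta_x\le\omega$ by \eqref{monotone}.

Define $F$ as follows. If $V_i$ has an active line, let $x_i$ be that line and put $t_i=-\beta_{x_i}$. Otherwise put $t_i=0$. Using (R1), we get
\begin{equation}\label{bound}
-t_i\le b_F(x)\le\beta_x\qquad\text{for all }x\in\cP\text{ lying in }V_i .
\end{equation}

It remains to show that $f_g(F)\le c_g$. Suppose that $g(y_1,y_2,\dots)\ne0$, and let $S$ be the set of those $y_a$ that are active. Put $\omega=c_g+\sum_{x\in S}\beta_x$, and let $T$ be the sum of the $t_i$ over the planes of the nonzero form $g|_S$. Then
\[ c_g+\sum_ab_F(y_a)=\omega+T, \]
and we need $\omega\ge-T$. There are three cases.

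Suppose that $g|_S$ is linear, with root $z$. We may assume $\omega<0$. Then \eqref{closed} and \eqref{bound} give $\omega\ge\beta_z\ge-T$.

Suppose that $S=\emptyset$ and $g$ is of type I or II. The relations $\rho_x$ are tests. By \eqref{average}, $c_g\ge\beta_x$ for some singular line $x$, and $\beta_x\ge-T$ by \eqref{bound}.

In the remaining case, $g|_S$ is constant, or bilinear, or trilinear with no singular line. It has linear factors only if $S$ consists of one singular line, and then their roots are seeds. So the relation (R2) for $g$ and $S$ is a test. Together with \eqref{bound}, it gives $\omega\ge\sum_{z\in R}\beta_z\ge-T$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{algorithm}}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Consider the following linear forms in $(s,c,\beta)$:
\begin{equation}\label{system}
-\Psi(s),\qquad Y_es-\sum_{g\mid e}c_g\quad(e\in\Lambda),\qquad\text{all relations}.
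\end{equation}
By \eqref{balanced} and \eqref{gram}, $Uv=[1]$ has a balanced solution if and only if these forms have a vanishing combination with positive coefficients. Call a rational point \emph{feasible} if all the forms are nonnegative there. By Stiemke's theorem and Theorem \ref{obstruction}, we must show that there is no obstruction if and only if
\begin{equation}\label{star}
\text{all the forms \eqref{system} vanish at every feasible point.}
\end{equation}
Note that alternative (b) of Theorem \ref{key} cannot hold at a feasible point.

Suppose there is no obstruction, and let $(s,c,\beta)$ be feasible. Let $F$ be the flag from Theorem \ref{key}(a). Then $(s,F)$ satisfies \eqref{sub} and $\Psi(s)\le0$. As there is no obstruction, $F=0$ and $s\in\ft$, so $Ys=0$ and $\Psi(s)=0$. Now $c_g\ge f_g(F)=0$ and $\sum_{g\mid e}c_g\le0$, so $c=0$. Also $\beta_x\ge b_F(x)=0$ for all seeds. Lemma \ref{zero} gives $\beta=0$, and \eqref{star} holds.

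Conversely, assume \eqref{star}. Let $A$ be a subderivation with data $(s,F)$ and $\Psi(s)\le0$. Put $c_g=f_g(F)$ and $\beta=b_F$. By Lemmas \ref{data} and \ref{valid}, $(s,c,\beta)$ is feasible. All the forms vanish there, so $(-s,-c,-\beta)$ is feasible too. Theorem \ref{key} gives a flag $F'=(t_i',x_i')$ with $f_g(F')\le-c_g$ for all $g$. In particular, $(-s,F')$ satisfies \eqref{sub}.

In each plane choose a pair of distinct lines that includes $x_i$ and $x_i'$. Each of $b_F$ and $b_{F'}$ has sum zero on such a pair. So there is a flag $F''$, whose lines are among the chosen ones, with $b_{F''}=b_F+b_{F'}$ on the chosen lines. By Lemma \ref{values}(1),
\[ f_g(F'')\le f_g(F)+f_g(F')\le0 . \]
The variables $c_g$ have nonnegative coefficients in every relation, so $(0,0,b_{F''})$ is feasible by Lemma \ref{valid}. By \eqref{star} and Lemma \ref{rigid}, $F''=0$. This means that $F$ and $F'$ are opposite. Corollary \ref{opposite} now gives $A\in\ft$, so there is no obstruction. \qed

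\subsection{Proof of Theorem \ref{algorithm}}
The form $\Psi$, the factors, the holonomies and the seeds can be computed in polynomial time. This takes only linear algebra, products of at most $2q$ matrices of order two, and rational roots of quadratic forms. We scale the factors to have integer coefficients.

The procedure of Theorem \ref{key} runs in polynomial time with an oracle for EquSLP. To see this, represent each line of $\cP$ by a circuit for an integer vector spanning it. The root of $a\xi+b\eta$ is spanned by $(b,-a)$, so adding a line takes a bounded number of new gates. There are polynomially many tests and rules. To list them, we only need to know whether two lines coincide and whether a form $g|_S$ vanishes, and the oracle answers these questions. The values $\beta_z$ and the coefficients of the sum in (b) have polynomial bit length, and we compute them exactly.

We work with the variables $s$, $c$, and $\beta_x$ for seeds $x$. Let $L$ be one of the forms $\pm Y_es$ or $\pm\beta_x$. Define a polyhedron $\Pi_L$ by
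\[ L=1,\qquad \Psi(s)\le0,\qquad \sum_{g\mid e}c_g\le Y_es\quad(e\in\Lambda), \]
together with $\rho\ge0$ for every sum $\rho$ of at most $2^{q+2}$ relations that involves only these variables. Each of these constraints has polynomial bit length. Call a rational point \emph{successful} if it satisfies the displayed constraints and the procedure of Theorem \ref{key} ends with alternative (a). Every rational point of $\Pi_L$ is successful.

\emph{A successful point gives an obstruction.} The resulting pair $(s,F)$ satisfies \eqref{sub} and $\Psi(s)\le0$. If we had $F=0$ and $Ys=0$, then $c=0$ as in the previous proof, and Lemma \ref{zero} would give $\beta_x=0$ for all seeds. This contradicts $L=1$.

\emph{An obstruction makes some $\Pi_L$ nonempty.} Let its data be $(s,F)$, and put $c_g=f_g(F)$ and $\beta=b_F$. By Lemmas \ref{data} and \ref{valid}, a positive multiple of this point lies in some $\Pi_L$, unless $Ys=0$ and $b_F$ vanishes on the seeds. In that case $t_i=0$ on every plane containing a seed. So $f_g(F)=0$ for factors that are linear or of type I or II, and $f_g(F)\ge0$ for the others by Lemma \ref{values}. Then \eqref{sub} gives $c=0$. By Lemma \ref{zero} all relations vanish, and by Lemma \ref{rigid}, $F=0$. This is impossible for an obstruction with $Ys=0$.

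Now run the ellipsoid method of Section \ref{linear} on each $\Pi_L$. At each point queried, check the displayed constraints and then apply the procedure. If the point is not successful, we obtain a constraint of $\Pi_L$ that it violates, so our answer is that of a separation oracle. If the point is successful, or the method returns a point of $\Pi_L$, we halt, since there is an obstruction. Otherwise every $\Pi_L$ is found to be empty, and there is no obstruction. By Theorem \ref{obstruction}, this decides existence. \qed

\section{Examples}\label{examples}

\subsection{Linear factors}
When all factors are linear, for instance when there is only one plane, Theorem \ref{main} takes a simple form. Define the \emph{load} of a root $x$ to be the sum of the $v_e$ over those $e$ for which $\mu_e$ has a factor with root $x$.

\begin{corollary}\label{loads}
In the setting of Theorem \ref{main}, suppose that all factors are linear. Then $\n$ admits a nilsoliton metric if and only if $Uv=[1]$ has a positive solution for which every plane contains
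\begin{enumerate}
\item no roots, or
\item exactly two roots, with equal loads, or
\item at least three roots, each with less than half of the total load in that plane.
\end{enumerate}
\end{corollary}

\begin{proof}
The marked lines are the roots. The relations are (R1) and, for each factor $g$ with root $z$, the forms $c_g-\beta_z$ and $c_g+\beta_x$ with $x\ne z$. Those of the last kind are sums of two others, so omitting them does not change the set of positive combinations.

In \eqref{balanced}, the coefficient of $c_g-\beta_z$ must then be $v_e$, where $g\mid e$. So $v>0$ is balanced if and only if, in each plane, the vector $\ell$ of loads is a positive combination of all the vectors $\varepsilon_x+\varepsilon_y$ with $x\ne y$. This is impossible for one root, and for two roots it says that the loads are equal. For three or more, these vectors generate the full-dimensional cone $0\le\ell_x\le\frac12\sum_y\ell_y$, and the positive combinations form its interior.
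\end{proof}

We check the corollary against two known cases.

\begin{example}
Consider the six-dimensional algebra
\[ [X_1,X_2]=X_3,\quad [X_1,X_3]=X_4,\quad [X_1,X_4]=[X_2,X_3]=[X_2,X_3']=X_5, \]
graded by the subscripts. It has no nice basis (\cite{LW}). The only plane contains three roots, spanned by $X_3$, $X_3'$ and $X_3-X_3'$. A split derivation preserves all three, so the grading is reduced. For $\Lambda=\{(1,2,3),(1,3,4),(1,4,5),(2,3,5)\}$, we find
\[ U=\frac12\begin{bmatrix}5&1&2&1\\1&5&0&1\\2&0&6&2\\1&1&2&5\end{bmatrix},\qquad v=\frac1{32}\begin{bmatrix}7\\10\\6\\7\end{bmatrix}. \]
The loads are proportional to $7,10,7$. Hence a nilsoliton metric exists, in agreement with \cite{Wi}.
\end{example}

\begin{example}
Let $Z_1,\dots,Z_m$ be nonzero vectors in a central plane that span at least three different lines, and let $[X_a,X_a']=Z_a$ for $a=1,\dots,m$. The matrix $U$ has $\frac52$ on the diagonal and $\frac12$ elsewhere. So $Uv=[1]$ has a unique solution, which is constant and positive. A nilsoliton metric exists if and only if every line contains fewer than $m/2$ of the $Z_a$. These algebras are among those treated in \cite{N3}.
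\end{example}

\subsection{Lie algebras from circuits}
Now we prove Theorem \ref{universal}.

\begin{proof}
We may assume that the output node is a gate. Replace the second operand of every gate by a new gate that adds a new input $0$ to it. After this, each gate has two distinct operands, and no two gates have the same pair of operands. Add unused inputs so that the number $M$ of nodes is odd and at least five, and index the nodes by $\Z/M$. Let $a_k$ be the value of node $k$ at $u$.

For each $k\in\Z/M$, take three one-dimensional blocks spanned by $X_k^+$, $X_k^-$ and $Z_k$, and three planes $P_k$, $Q_k^+$ and $Q_k^-$. Each plane is a copy of $K^2$, and we write $P_k(y)$ and $Q_k^\pm(y)$ for the copies of $y\in K^2$. The total dimension is $9M$.

There are four groups of brackets. For all $j$ and $k$, put
\begin{gather}
\begin{gathered}
{}[X_j^+,X_k^-]=Z_{j+k},\qquad [P_k(y),P_k(y')]=\det(y,y')Z_k,\\
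[X_k^\pm,P_k(y)]=Q_k^\pm(y),
\end{gathered}\label{B1}\\
[X_{k-1}^+,X_{k+1}^+]=Q_k^+(1,0),\qquad [X_{k-2}^+,X_{k+2}^+]=Q_k^+(0,1).\label{B2}
\end{gather}
For the inputs and the output, put
\begin{equation}\label{B3}
[X_{k-1}^-,X_{k+1}^-]=\begin{cases}Q_k^-(a_k,1)&\text{if $k$ is an input,}\\ Q_k^-(0,1)&\text{if $k$ is the output.}\end{cases}
\end{equation}
For each gate $k$ with operands $i$ and $j$, put
\begin{equation}\label{B4}
[P_i(y),P_j(y')]=Q_k^-(y*y'),
\end{equation}
where $y*y'$ is $(y_1y_2'+y_2y_1',\,y_2y_2')$ for a sum and $(y_1y_1',\,y_2y_2')$ for a product. Thus $(a_i,1)*(a_j,1)=(a_k,1)$.

These brackets define a two-step nilpotent Lie algebra $\n_u$. Since $M\ge5$ is odd, a pair $\{k-d,k+d\}$ with $d\in\{1,2\}$ determines $k$ and $d$. So no pair of blocks occurs twice, which gives (N1). The pairs of blocks that map to a given block are disjoint, which gives (N2). The set $\Lambda$ does not depend on $u$.

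Let $v_e$ be $\frac1{12M}$, $\frac1{12}$ and $\frac13$ on the three kinds of triples in \eqref{B1}, and zero on the other triples. Then $\Delta^{-1}Y^Tv$ equals $\frac5{12}$ on the blocks $X_k^\pm$ and $P_k$, and $-\frac16$ on the blocks $Z_k$ and $Q_k^\pm$. Hence $Uv=[1]$, and $\Psi(s)=\sum v_eY_es$ by \eqref{gram}.

Let $(s,F)$ be the data of a subderivation with $\Psi(s)\le0$. The forms for \eqref{B1} are constant or nondegenerate bilinear, so $0\le f_{\mu_e}(F)\le Y_es$ for these triples. It follows that $\Psi(s)=0$, and that $f_{\mu_e}(F)=Y_es=0$ for each of them. By Lemma \ref{values}(3), $F$ has the same value $(t_k,x_k)$ on $P_k$, $Q_k^+$ and $Q_k^-$. Write $b_k$ for $b_F$ on these planes.

We have $s(X_j^+)+s(X_k^-)=s(Z_{j+k})$. Summing over $k$ shows that $s(X_j^+)$ does not depend on $j$, and similarly $s(X_k^-)$ does not depend on $k$. So for some $s_0$ and $\lambda$,
\[ s(X_k^\pm)=s_0\pm\lambda,\quad s(P_k)=s_0,\quad s(Z_k)=2s_0,\quad s(Q_k^\pm)=2s_0\pm\lambda . \]
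Then $Y_es$ equals $\lambda$ for the triples of \eqref{B2} and \eqref{B4}, and $-\lambda$ for those of \eqref{B3}. One of the two roots in \eqref{B2} differs from $x_k$, so
\begin{equation}\label{tlambda}
0\le t_k\le\lambda\qquad\text{for all }k.
\end{equation}

If $D$ is a split derivation, then one of $\pm D$ has $\Psi\le0$. So $\Psi(D)=0$, and \eqref{tlambda} applies to both $D$ and $-D$. This gives $t_k=0$ for all $k$. The decomposition is therefore reduced, and Theorem \ref{obstruction} applies.

Suppose that $(s,F)$ is an obstruction. Then $\lambda>0$, since $\lambda=0$ would give $F=0$ and $Ys=0$. We claim that $b_k(a_k,1)\le-\lambda$ for every node $k$. For inputs this follows from \eqref{B3}. For a gate, \eqref{degree} and \eqref{B4} give by induction
\[ b_k(a_k,1)\le\lambda+b_i(a_i,1)+b_j(a_j,1)\le-\lambda . \]
At the output node, \eqref{B3} also gives $b_k(0,1)\le-\lambda$. Only one line can have negative $b_k$, so $p(u)=0$.

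Conversely, suppose that $p(u)=0$. Take $s_0=0$, $\lambda=1$ and $t_k=1$, and let $x_k$ be spanned by $(a_k,1)$. Then $f_{\mu_e}(F)$ is $0$ for \eqref{B1}, at most $1$ for \eqref{B2}, and $-1$ for \eqref{B3}. For \eqref{B4} it is at most $1$, because $\mu_e(x_i,x_j,x_k)=0$. So \eqref{sub} holds with $\Psi(s)=0$ and $F\neq0$, and we have an obstruction.
\end{proof}

\end{document}
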